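\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title[Elementary Proofs for Positive Quadratic Representations]{Positive Quadratic Representations of Quartics and the Robinson Polynomial: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Br\"user and Kummer: the Robinson polynomial is not the determinant of a positive semidefinite matrix of quadratic forms, whereas every smooth positive ternary quartic is. The first proof needs no computer, and the second applies to all strictly positive quartics, smooth or not.
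\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a real form of degree $2d$ in $x=(x_0,x_1,x_2)$. A \emph{positive quadratic representation} of $F$ is a symmetric $d\times d$ matrix $M$ of real quadratic forms that has determinant $F$ and is positive semidefinite at every point of $\R^3$. Only nonnegative forms can have one. The question whether all nonnegative sextics do appears in \cite[\S7]{Qua15}, and as a candidate for a counterexample Buckley and \v{S}ivic \cite{BS20} put forward the \emph{Robinson polynomial}
\[
 R=x_0^6+x_1^6+x_2^6-\sum_{i\neq j}x_i^4x_j^2+3x_0^2x_1^2x_2^2 .
\]
Br\"user and Kummer \cite{BK24} confirmed this by computing the free resolutions of all $1024$ two-torsion line bundles on the curve $R=0$. We prove their theorem by hand, using interpolation at the ten real zeros of $R$.

\begin{thm}\label{thm:rob}
No positive quadratic representation of $R$ exists.
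\end{thm}

Some nonnegative quartics also lack such a representation \cite[\S7]{Qua15}. The second theorem of \cite{BK24} says that this does not happen when the complex zero set is smooth. Its proofs there use theta characteristics, Cayley octads and real linear determinantal representations. We need none of these. A real zero of a nonnegative form is a singular point, so the following statement contains their theorem.

\begin{thm}\label{thm:quart}
Every real ternary quartic that is strictly positive on $\R^3\setminus\{0\}$ has a positive quadratic representation.
\end{thm}

The proof of Theorem~\ref{thm:rob} shares its starting point with \cite{BK24}, namely the study of $M$ on the normalization of the curve, a conic without real points. That conic is used for a different purpose in \cite[\S6.2]{CP26}, and factoring the adjugate matrix along the curve is a classical device going back to Dixon \cite{Dix02}. What we add is to exploit positivity at the ten zeros from the start, which makes the enumeration unnecessary.

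The proof of Theorem~\ref{thm:quart} follows the continuity argument of Hilbert \cite{Hil88} for sums of three squares (see also \cite{Swa00}), applied to $p^2-q^2-r^2$. The openness and connectedness steps are Hilbert's. Closedness is immediate for sums of squares but not in our case, and Proposition~\ref{prop:bounded} supplies it. Signed representations of quartics were studied by means of Jacobians in \cite{PRSS04,Sch10}.

\section{The Robinson Polynomial}

\subsection{General Observations}

We begin by relating the rank of a representation to the singularities of its determinant.

\begin{lem}\label{lem:rank}
Let $M$ be a positive quadratic representation of a sextic $F$, and let $0\neq a\in\C^3$ be such that $M(a)$ has rank at most one. Then $F$ vanishes to order at least two at $a$. If $a$ is real, then $F$ vanishes to order at least four.
\end{lem}

\begin{proof}
Replace $M=(m_{ij})$ by $T^tMT$ for an invertible constant matrix $T$, real if $a$ is real, so that the first two rows and columns of $M(a)$ are zero. The first claim is then clear.

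Let $a$ be real. For $y\in\R^2\times\{0\}$ the form $y^tM(x)y$ is nonnegative and vanishes at $a$, so it vanishes there to order at least two. Hence so do $m_{11},m_{12},m_{22}$. Thus every $m_{ij}$ has order at least $e_i+e_j$ at $a$, where $(e_1,e_2,e_3)=(1,1,0)$, and every term in the expansion of $\det(M)$ has order at least four.
\end{proof}

The form $R$ is nonnegative, by Schur's inequality applied to $x_0^2,x_1^2,x_2^2$. It vanishes on the set $Y\subset\pp^2(\R)$ consisting of the ten points
\[
 (1:\pm1:\pm1),\quad(1:\pm1:0),\quad(1:0:\pm1),\quad(0:1:\pm1).
\]
These are therefore singular points of the complex curve $X=\{R=0\}$.

\begin{lem}\label{lem:cubics}
No nonzero complex cubic form vanishes on $Y$. Hence cubic forms take arbitrary prescribed values at ten fixed representatives of the points of $Y$.
\end{lem}

\begin{proof}
The space of cubics vanishing on $Y$ is invariant under sign changes of the variables, so it is spanned by common eigenvectors of these sign changes. Up to a permutation of the variables, such an eigenvector is $\alpha x_0x_1x_2$ or $x_0(\alpha x_0^2+\beta x_1^2+\gamma x_2^2)$. Evaluation at $(1,1,1)$, $(1,1,0)$ and $(1,0,1)$ shows that it is zero. The second claim follows because the space of cubics has dimension ten.
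\end{proof}

\subsection{A Parametrization of the Robinson Curve}

Let $Q\subset\pp^2(\C)$ be the conic $u^2+v^2+w^2=0$, let $\widehat Q\subset\C^3$ be the cone over it, and let
\[
 S=\C[u,v,w]/(u^2+v^2+w^2).
\]
The substitution $(u,v,w)=(t_0^2-t_1^2,\,2t_0t_1,\,i(t_0^2+t_1^2))$ identifies $Q$ with $\pp^1$ and the graded piece $S_k$ with the space of binary forms of degree $2k$. In particular, a nonzero element of $S_k$ has exactly $2k$ zeros on $Q$, counted with multiplicity. Consider the map
\[
 \pi(u,v,w)=\bigl(u(v^2-w^2),\;v(w^2-u^2),\;w(u^2-v^2)\bigr).
\]
Its zeros in $\C^3$ are the points on the coordinate axes and the points with $u^2=v^2=w^2$. Of these only the origin lies on $\widehat Q$, so $\pi$ defines a morphism $Q\to\pp^2$.

\begin{lem}\label{lem:points}
There are $\xi_1,\dots,\xi_{10}\in\widehat Q$ such that
\begin{enumerate}
 \item the vectors $a_k=\pi(\xi_k)=\pi(\bar\xi_k)$ are real and represent the points of $Y$;
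 \item the value of $uvw$ at each $\xi_k$ is purely imaginary;
 \item the twenty points $[\xi_k],[\bar\xi_k]$ of $Q$ are distinct.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\omega=(-1+i\sqrt3)/2$. The vectors $(1,1,i\sqrt2)$ and $(i,i\omega,i\omega^2)$ lie on $\widehat Q$, and
\[
 \pi(1,1,i\sqrt2)=(3,-3,0),\qquad \pi(i,i\omega,i\omega^2)=-\sqrt3\,(1,1,1).
\]
The corresponding values of $uvw$ are $i\sqrt2$ and $-i$. Sign changes and cyclic permutations of the coordinates preserve $\widehat Q$, commute with $\pi$, and change $uvw$ at most by a sign. Applying them to our two vectors yields (1) and (2). Finally, (3) holds because the points $[a_k]$ are distinct and $Q$ has no real point.
\end{proof}

\begin{lem}\label{lem:curve}
The form $R$ is irreducible over $\C$, and $\pi(Q)=X$. The only singular points of $X$ are those of $Y$, and each has multiplicity two.
\end{lem}

\begin{proof}
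Since $R$ is singular along $Y$, the element $R\circ\pi\in S_{18}$ vanishes at least doubly at twenty points of $Q$. As $40>36$, it is zero, so $\pi(Q)\subset X$.

The morphism $\pi$ is given by three binary sextics without common zero. Hence $\pi(Q)$ is an irreducible curve whose degree divides six. It contains $Y$, so its degree exceeds three by Lemma~\ref{lem:cubics}. Therefore it has degree six, and $R$ is its irreducible equation.

The multiplicities $\mu_P$ of the points of an irreducible plane sextic satisfy $\sum_P\binom{\mu_P}{2}\leq10$ \cite[\S5.4]{Ful08}. The ten singular points in $Y$ exhaust this bound, which proves the last claim.
\end{proof}

\subsection{Proof of Nonexistence}

We show that a representation would be annihilated by a nonzero vector of cubics.

\begin{proof}[Proof of Theorem~\ref{thm:rob}]
Suppose that $M$ is a positive quadratic representation of $R$, and let $A$ be its adjugate. Then $A$ is a symmetric matrix of real quartics, it is positive semidefinite on $\R^3$, and $AM=MA=R\cdot I$. By Lemmas~\ref{lem:rank} and~\ref{lem:curve}, the matrix $M$ has rank two at every point of $X$. So $A\circ\pi$ has rank one at every point of $Q$.

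Regard the entries of $A\circ\pi$ as binary forms of degree $24$. Choose a nonzero column and divide it by the greatest common divisor of its entries to obtain a vector $s$. Since $A\circ\pi$ is symmetric of rank one, it equals $g\,ss^t$ for a rational function $g$. As the entries of $s$ are coprime, $g$ is a binary form, and as $A\circ\pi$ vanishes nowhere on $Q$, it is constant. After scaling $s$ we have
\[
 A\circ\pi=ss^t,\qquad 0\neq s\in (S_6)^3 .
\]
From $(M\circ\pi)\,ss^t=0$ we get $(M\circ\pi)\,s=0$.

Let $\bar s$ be obtained from $s$ by conjugating the coefficients with respect to $u,v,w$. Since $A\circ\pi$ has real coefficients, $\bar s\bar s^t=ss^t$. As $S$ is a domain, this gives $\bar s=\varepsilon s$ for a single sign $\varepsilon\in\{1,-1\}$. Now we use positivity. The squares of the entries of $s(\xi_k)$ are the diagonal entries of $A(a_k)$, which are nonnegative. So $s(\xi_k)$ is real, and
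\[
 s(\bar\xi_k)=\overline{\bar s(\xi_k)}=\varepsilon\, s(\xi_k)\qquad\text{for all }k.
\]
Define $0\neq h\in S_3$ by
\[
 h=u(v^2-w^2)\quad\text{if }\varepsilon=1,\qquad\quad h=uvw\quad\text{if }\varepsilon=-1.
\]
In both cases Lemma~\ref{lem:points} gives $h(\bar\xi_k)=\overline{h(\xi_k)}=\varepsilon\,h(\xi_k)$. Thus $hs$ takes the same value at $\xi_k$ and at $\bar\xi_k$.

By Lemma~\ref{lem:cubics} there is a vector $c$ of three cubic forms with $c(a_k)=(hs)(\xi_k)$ for all $k$. The entries of $c\circ\pi-hs$ lie in $S_9$ and vanish at the twenty points $[\xi_k],[\bar\xi_k]$. Since $20>18$, we conclude that
\[
 c\circ\pi=hs.
\]
In particular $c\neq0$, and $(Mc)\circ\pi=h\,(M\circ\pi)\,s=0$. The entries of $Mc$ are therefore quintics vanishing on the irreducible sextic $X$, so $Mc=0$. Then $Rc=AMc=0$, a contradiction.
\end{proof}

\begin{rem}
In the language of \cite{BK24}, positivity at the ten zeros leaves just two of the $1024$ line bundles, one for each value of $\varepsilon$. The form $h$ is a section of the first twist of the bundle in question, and a quadratic representation permits no such section.
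\end{rem}

\section{Positive Ternary Quartics}

Let $\cP$ be the set of quartics that are strictly positive on $\R^3\setminus\{0\}$. It is an open convex cone in the $15$-dimensional space of real ternary quartics. Let $\cW\subset\cP$ consist of those that can be written as
\[
 F=p^2-q^2-r^2
\]
with real quadratic forms $p,q,r$. In such an expression $p$ has no zero on the connected set $\R^3\setminus\{0\}$, so we may assume that it is positive there. Then
\[
 M=\begin{pmatrix}p+q&r\\ r&p-q\end{pmatrix}
\]
has positive trace and positive determinant $F$ on $\R^3\setminus\{0\}$, so it is a positive quadratic representation of $F$. It thus suffices to prove that $\cW=\cP$.

\subsection{Gram Matrices of Rank Three}

We use the Gram matrix method of \cite{CLR95}. Put
\[
 m(x)=(x_0^2,\;x_1^2,\;x_0x_1,\;x_0x_2,\;x_1x_2,\;x_2^2)^t.
\]
A \emph{Gram matrix} of a quartic $F$ is a real symmetric $6\times6$ matrix $G$ with $F=m^tGm$. The Gram matrices of the zero quartic form a space of dimension $21-15=6$. They are the matrices $K_\Lambda$ defined by
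\[
 m(x)^tK_\Lambda\, m(y)=(x\times y)^t\Lambda\,(x\times y),
\]
where $\Lambda$ runs through the real symmetric $3\times3$ matrices. Indeed, the right-hand side is symmetric in $x,y$, quadratic in each of them and zero for $x=y$. Moreover $\Lambda\mapsto K_\Lambda$ is injective, because every vector is a cross product. For $\Lambda=\operatorname{diag}(\lambda_0,\lambda_1,\lambda_2)$ we have
\begin{equation}\label{eq:K}
 K_\Lambda=\left(\begin{array}{ccc|ccc}
 0&\lambda_2&0&0&0&\lambda_1\\
 \lambda_2&0&0&0&0&\lambda_0\\
 0&0&-2\lambda_2&0&0&0\\ \hline
 0&0&0&-2\lambda_1&0&0\\
 0&0&0&0&-2\lambda_0&0\\
 \lambda_1&\lambda_0&0&0&0&0
 \end{array}\right).
\end{equation}
A rotation $g\in SO(3)$ acts on Gram matrices by $G\mapsto\rho(g)^tG\rho(g)$, where $m(gx)=\rho(g)m(x)$. This action preserves ranks and takes Gram matrices of $F$ to Gram matrices of $F\circ g$. Since $gx\times gy=g(x\times y)$, it takes $K_\Lambda$ to $K_{g^t\Lambda g}$.

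\begin{prop}\label{prop:bounded}
Let $F_n$ be quartics converging to $F\in\cP$, and let $G_n$ be a Gram matrix of $F_n$ of rank at most three. Then the sequence $(G_n)$ is bounded.
\end{prop}

\begin{proof}
Using a linear right inverse of $G\mapsto m^tGm$, write $G_n=E_n+K_{\Lambda_n}$ with $(E_n)$ bounded. If the claim fails, we may pass to a subsequence with $\|\Lambda_n\|\to\infty$. Choose $g_n\in SO(3)$ such that $g_n^t\Lambda_ng_n=\operatorname{diag}(\lambda_0,\lambda_1,\lambda_2)$ with $|\lambda_2|\to\infty$. Here and below we suppress the dependence on $n$. Split the rotated Gram matrix into $3\times3$ blocks,
\[
 \rho(g_n)^tG_n\rho(g_n)=\begin{pmatrix}N&B\\B^t&D\end{pmatrix}.
\]
Since $SO(3)$ is compact, this matrix differs from \eqref{eq:K} by a bounded matrix. So $N/\lambda_2$ converges to an invertible matrix. Hence $N$ is invertible for large $n$, and $N^{-1}\to0$. The rank condition now forces $D=B^tN^{-1}B$. If $b_1,b_2,b_3$ are the columns of $B$, then in particular
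\[
 D_{jj}=b_j^tN^{-1}b_j\qquad(j=1,2,3).
\]
By \eqref{eq:K} the columns $b_1$ and $b_2$ are bounded, so $D_{11}$ and $D_{22}$ tend to zero. By \eqref{eq:K} again, $\lambda_1$ and $\lambda_0$ are bounded. Then $b_3$ is bounded too, and $D_{33}\to0$.

But $D_{33}$ is the coefficient of $x_2^4$ in $F_n\circ g_n$, which is the value of $F_n$ at the unit vector $g_n(0,0,1)^t$. This is impossible, because on the unit sphere $F_n$ converges uniformly to $F$, which has a positive minimum there.
\end{proof}

\begin{cor}\label{cor:closed}
The set $\cW$ is closed in $\cP$.
\end{cor}

\begin{proof}
A quartic in $\cP$ belongs to $\cW$ if and only if it has a Gram matrix with at most one positive and at most two negative eigenvalues. These matrices have rank at most three and form a closed set. If $F_n\in\cW$ converges to $F\in\cP$, then by Proposition~\ref{prop:bounded} a subsequence of the corresponding Gram matrices converges. Its limit is a Gram matrix of $F$ of the same kind.
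\end{proof}

\subsection{Proof of Existence}

The remaining two lemmas are taken from Hilbert's argument, and we include their proofs. Let $\Sigma\subset\cP$ be the set of forms whose complex zero set is singular.

\begin{lem}\label{lem:open}
Let $F=p^2-q^2-r^2\in\cP$, where the real quadratic forms $p,q,r$ have no common zero in $\pp^2(\C)$. Then $F$ is an interior point of $\cW$. In particular, every $F\in\cW\setminus\Sigma$ is an interior point of $\cW$.
\end{lem}

\begin{proof}
Three ternary forms without a common complex zero form a regular sequence. So the Hilbert series of $\R[x_0,x_1,x_2]/(p,q,r)$ is $(1-t^2)^3/(1-t)^3=(1+t)^3$, and the ideal $(p,q,r)$ contains every quartic. This says that the differential
\[
 (\dot p,\dot q,\dot r)\mapsto2(p\dot p-q\dot q-r\dot r)
\]
of the map $(p,q,r)\mapsto p^2-q^2-r^2$ is surjective. The first claim follows from the implicit function theorem. The second holds because a common zero of $p,q,r$ is a singular point of $F$.
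\end{proof}

\begin{lem}\label{lem:connected}
The set $\cP\setminus\Sigma$ is connected and dense in $\cP$.
\end{lem}

\begin{proof}
A singular point $z$ of a form in $\cP$ is not real, so a real change of coordinates moves it to $(1:i:0)$. Write a real quartic as $f_4+x_2f_3+\dots+x_2^4f_0$ with $f_j\in\R[x_0,x_1]_j$. It is singular at $(1:i:0)$ if and only if $(x_0^2+x_1^2)^2$ divides $f_4$ and $x_0^2+x_1^2$ divides $f_3$. These quartics form a space of dimension $1+2+3+2+1=9$. As $z$ varies in a set of real dimension four, the semialgebraic set $\Sigma$ has dimension at most $13$. This proves density.

Let $F,F'\in\cP\setminus\Sigma$. The union of the lines joining $F$ or $F'$ to a point of $\Sigma$ is semialgebraic of dimension at most $14$. Choose $F''\in\cP$ outside this union. The segments from $F$ to $F''$ and from $F''$ to $F'$ then lie in $\cP\setminus\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quart}]
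Lemma~\ref{lem:open} applies to $p=2(x_0^2+x_1^2+x_2^2)$, $q=x_0^2$ and $r=x_1^2$. So $\cW$ has an interior point and therefore meets the dense set $\cP\setminus\Sigma$. By Lemma~\ref{lem:open} and Corollary~\ref{cor:closed}, the nonempty set $\cW\setminus\Sigma$ is open and closed in $\cP\setminus\Sigma$. By Lemma~\ref{lem:connected} it is all of $\cP\setminus\Sigma$. Taking closures in $\cP$ and using Corollary~\ref{cor:closed} once more, we obtain $\cW=\cP$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:quart} shows that a nonnegative quartic without a positive quadratic representation must have a real zero. The examples of \cite[\S7]{Qua15} show that strict positivity cannot simply be dropped. For sextics, ten real zeros are not in themselves an obstruction, as the representations of generalized Robinson polynomials in \cite{BS20} demonstrate. The special feature of $R$ used above is that the cubic $uvw$ is purely imaginary at all the $\xi_k$.

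The methods of \cite{BK24} give information beyond the two theorems, namely the types of the symmetric representations attached to all two-torsion line bundles on $X$ and an explicit construction for smooth quartics. The arguments given here do not recover these.

\end{document}
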